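\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\ompd}{\operatorname{Z}^*_p}
\newcommand{\omd}{\operatorname{Z}^*_1}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Limits of Anisotropic Fractional Sobolev Norms\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludwig proved that the rescaled fractional Sobolev $s$-seminorms associated with a norm with unit ball $K$ tend, as $s\to1^-$, to the Sobolev seminorm associated with the polar $L_p$ moment body of $K$. A short proof is given. A radial change of variables absorbs both the kernel and the factor $1-s$, and the theorem follows from one application of dominated convergence. Compact support is not required. The method also covers functions outside $W^{1,p}(\rn)$ and the limit $s\to0^+$.
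\end{abstract}

\bigskip
Let $1\le p<\infty$ and $0<s<1$, and let $\norm{\,\cdot\,}_K$ be a norm on $\rn$ with closed unit ball $K$. The anisotropic fractional Sobolev $s$-seminorm of $f\in L^p(\rn)$ is given by
\begin{equation}\label{def}
\norm{f}^p_{W^{s,p},K}=\int_\rn\int_\rn\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy .
\end{equation}
The functions for which it is finite form the space $W^{s,p}(\rn)$, which does not depend on $K$. For the Euclidean norm, \eqref{def} is Gagliardo's seminorm. Its behavior as $s\to1^-$ was found by Bourgain, Brezis \& Mironescu \cite{BBM}, and its behavior as $s\to0^+$ by Maz$'$ya \& Shaposhnikova \cite{MS}.

Ludwig \cite{Ludwig:norms} discovered that for general $K$ the limit as $s\to1^-$ involves a second convex body. This is $\ompd K$, the polar $L_p$ moment body of $K$, whose norm is
$$\norm{v}^p_{\ompd K}=\frac{n+p}{2}\int_K\abs{v\cdot z}^p\,dz,\qquad v\in\rn .$$
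The purpose of this note is a simple proof of her theorem.

\begin{theorem}\label{main}
For every $f\in W^{1,p}(\rn)$,
\begin{equation}\label{limit}
\lim_{s\to1^-}(1-s)\int_\rn\int_\rn\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy
=\frac2p\int_\rn\norm{\nabla f(x)}^p_{\ompd K}\,dx .
\end{equation}
\end{theorem}

In \cite{Ludwig:norms}, the function $f$ is assumed to have compact support. The factor $2/p$ is omitted from the statement in the 2013 preprint version of that paper. It is needed, as one sees by comparing the case $n=1$, $K=[-1,1]$ with Proposition~1 there, and Ma \cite{Ma} quotes the theorem in the form \eqref{limit}.

Our proof rests on an identity that holds for each fixed $s$. Write $\abs{\,\cdot\,}_p$ for the norm of $L^p(\rn)$ and set $\Delta_hf=f(\cdot+h)-f$. Then, for every $f\in L^p(\rn)$,
\begin{equation}\label{key}
(1-s)\,\norm{f}^p_{W^{s,p},K}=\frac{n+p}{p}\int_\rn\Big\lvert\frac{\Delta_{tz}f}{t}\Big\rvert_p^p\,dz,
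\qquad\text{where } t=\norm{z}_K^{\frac{n+sp}{p(1-s)}} .
\end{equation}
On the right side, $s$ and $K$ enter only through the step $t$ of the difference quotient. As $s\to1^-$, the step tends to $0$ inside $K$ and to $\infty$ outside $K$. So the quotient tends to $\nabla f\cdot z$ inside $K$ and to $0$ outside $K$. What remains is the integral over $K$ that defines $\ompd K$, together with its factor $n+p$.

Several proofs of Theorem \ref{main} are known. Ludwig reduces it to the one-dimensional theorem of \cite{BBM} by the Blaschke-Petkantschin Formula, and Ma \cite{Ma} obtains an asymmetric version by a related reduction to lines. Ludwig also notes that it follows from Ponce's results on general kernels \cite{Ponce}. Nguyen \& Squassina \cite{NS} extend it to magnetic Sobolev spaces, and Dom\'inguez, Li, Tikhonov, Yang \& Yuan \cite{DLTYY} connect $\ompd K$ with moduli of smoothness averaged over dilates of $K$.

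The shortest earlier argument that we know, and the closest to ours, is that of Haddad \& Ludwig \cite[Theorem 3]{HL1}, \cite[Theorem 10]{HLp}, which does not need compact support either. They pass to polar coordinates and use the convergence of the norms of difference quotients. They find the limit on each ray from an approximate identity lemma, proved by an $\varepsilon$-$\delta$ splitting of the integral \cite[Lemma 4]{HL1}, and then take a second limit, by dominated convergence on the sphere. To arrive at \eqref{limit}, one finally rewrites the spherical integral as an integral over $K$. We share with their proof the use of difference quotients in $L^p(\rn)$, and we use polar coordinates to compute a Jacobian. With \eqref{key}, however, there is no approximate identity lemma, no limit on rays or lines, and no constant or body left to identify.

Substitutions that depend on the parameter have been used in this subject before. Nguyen \cite{Nguyen} rescales the radial variable linearly and then applies dominated convergence to a different nonlocal functional. Power substitutions in one-dimensional radial integrals occur in work on fractional Orlicz-Sobolev spaces (see, for example, \cite{ACPS}). We have not seen \eqref{key} in the literature. Our contribution is this identity and the resulting proofs; the limit formulas themselves are known.

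The identity also settles the case $f\notin W^{1,p}(\rn)$. The first part of the next theorem goes back to \cite{BBM}. The second is due to D\'avila \cite{Davila} for the Euclidean norm and to Ludwig \cite{Ludwig:peri} for general norms (see also \cite{HL1}). For $f\in BV(\rn)$, we write $Df=\sigma_f\,\abs{Df}$ for the polar decomposition of its distributional gradient.

\begin{theorem}\label{rough}
Let $f\in L^p(\rn)$. If $p>1$ and $f\notin W^{1,p}(\rn)$, or if $p=1$ and $f\notin BV(\rn)$, then the limit in \eqref{limit} is $+\infty$. If $p=1$ and $f\in BV(\rn)$, then it equals
$$2\int_\rn\norm{\sigma_f}_{\omd K}\,d\abs{Df}.$$
\end{theorem}

A different exponent in the same change of variables gives the second theorem of \cite{Ludwig:norms}, the anisotropic form of the result of \cite{MS}. Here $\abs{K}$ is the volume of $K$, and we have restored the factor $s$, which is omitted from the statement in the preprint version.

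\begin{theorem}\label{zero}
If $f\in W^{s_0,p}(\rn)$ for some $s_0\in(0,1)$, then
$$\lim_{s\to0^+}s\int_\rn\int_\rn\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy=\frac{2n}{p}\,\abs{K}\,\abs{f}_p^p .$$
\end{theorem}

\section{Preliminaries}

Besides basic integration theory, the proof of Theorem \ref{main} uses two textbook facts (cf.\ \cite{Brezis}): smooth functions are dense in $W^{1,p}(\rn)$, and $\abs{\Delta_hg}_p\to0$ as $h\to0$ for every $g\in L^p(\rn)$.

We first record the Jacobian of a radial power map. For real $\beta\ne-1$, non-negative Borel functions on $\rn\setminus\{0\}$ may be integrated by means of the substitution
\begin{equation}\label{sub}
h=tz,\qquad t=\norm{z}_K^{\beta},\qquad dh=\abs{1+\beta}\,t^n\,dz .
\end{equation}
Indeed, use polar coordinates $z=\rho u$ and $h=ru$. For each unit vector $u$, the map $\rho\mapsto r=t\rho=\norm{u}_K^\beta\,\rho^{1+\beta}$ is a diffeomorphism of $(0,\infty)$ with derivative $(1+\beta)\,t$. Hence $r^{n-1}\,dr=\abs{1+\beta}\,t^n\rho^{n-1}\,d\rho$ as measures.

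The following property of difference quotients is standard. We include its proof.

\begin{lemma}\label{quot}
Let $f\in W^{1,p}(\rn)$ and $z\in\rn$. Then $\abs{\Delta_{tz}f/t}_p$ is at most $\abs{\nabla f\cdot z}_p$ for all $t>0$ and tends to $\abs{\nabla f\cdot z}_p$ as $t\to0^+$.
\end{lemma}

\begin{proof}
With $g=\nabla f\cdot z$, we have
$$\frac{\Delta_{tz}f}{t}=\int_0^1g(\cdot+\lambda tz)\,d\lambda .$$
For smooth $f$, this is the fundamental theorem of calculus. It extends to all $f$ by density, since both sides are bounded linear maps from $W^{1,p}(\rn)$ to $L^p(\rn)$. Minkowski's integral inequality now gives $\abs{\Delta_{tz}f/t}_p\le\abs{g}_p$ and
$$\Big\lvert\frac{\Delta_{tz}f}{t}-g\Big\rvert_p\le\sup_{0\le\lambda\le1}\abs{\Delta_{\lambda tz}\,g}_p ,$$
and the right side tends to $0$ with $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

In \eqref{sub}, choose
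$$\beta=\frac{n+sp}{p(1-s)},\qquad\text{so that}\qquad 1+\beta=\frac{n+p}{p(1-s)} .$$
Then $\norm{z}_K^{n+sp}=t^{p-sp}$, and therefore $\norm{h}_K^{n+sp}=t^{n+p}$. Setting $x=y+h$ in \eqref{def} and using Tonelli's Theorem and \eqref{sub}, we find for every $f\in L^p(\rn)$ that
$$\norm{f}^p_{W^{s,p},K}=\int_\rn\frac{\abs{\Delta_hf}_p^p}{\norm{h}_K^{n+sp}}\,dh
=\frac{n+p}{p(1-s)}\int_\rn\frac{\abs{\Delta_{tz}f}_p^p}{t^{n+p}}\,t^n\,dz .$$
This is \eqref{key}.

Now let $f\in W^{1,p}(\rn)$, and let $s\to1^-$ with $s\ge1/2$. Then $\beta\to\infty$ and $p\beta\ge2n$.

If $0<\norm{z}_K<1$, then $t\to0$. By Lemma \ref{quot}, the integrand in \eqref{key} tends to $\abs{\nabla f\cdot z}_p^p$ and is dominated by this function, which is bounded on $K$.

If $\norm{z}_K>1$, then $t\to\infty$. The integrand is at most $2^p\abs{f}_p^p\,t^{-p}$. So it tends to $0$ and is dominated by $2^p\abs{f}_p^p\,\norm{z}_K^{-2n}$, which is integrable outside $K$.

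The remaining points $z$ form a null set. Hence the Dominated Convergence Theorem and Tonelli's Theorem give
\begin{align*}
\lim_{s\to1^-}(1-s)\,\norm{f}^p_{W^{s,p},K}
&=\frac{n+p}{p}\int_K\int_\rn\abs{\nabla f(x)\cdot z}^p\,dx\,dz\\
&=\frac2p\int_\rn\norm{\nabla f(x)}^p_{\ompd K}\,dx ,
\end{align*}
and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{rough}}

We combine \eqref{key} with the usual duality argument for difference quotients (cf.\ \cite[Proposition 9.3]{Brezis} and \cite{HL1}). Let $q$ be the exponent conjugate to $p$, and for $z\in\rn$ set
$$V(z)=\sup\Big\{\int_\rn f\,(\nabla\varphi\cdot z)\,dx:\ \varphi\in C_c^\infty(\rn),\ \abs{\varphi}_q\le1\Big\}\in[0,\infty].$$
The function $V$ is even and is a supremum of linear functions. Hence it is lower semicontinuous, and $\{V<\infty\}$ is a linear subspace of $\rn$. For $\varphi\in C_c^\infty(\rn)$,
$$\int_\rn f\,(\nabla\varphi\cdot z)\,dx
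=-\lim_{t\to0^+}\int_\rn f\,\frac{\Delta_{-tz}\varphi}{t}\,dx
=-\lim_{t\to0^+}\int_\rn\varphi\,\frac{\Delta_{tz}f}{t}\,dx ,$$
so H\"older's inequality yields
\begin{equation}\label{lsc}
V(z)\le\liminf_{t\to0^+}\,\abs{\Delta_{tz}f/t}_p .
\end{equation}
By \eqref{key}, \eqref{lsc} and Fatou's Lemma,
$$\liminf_{s\to1^-}\,(1-s)\,\norm{f}^p_{W^{s,p},K}\ge\frac{n+p}{p}\int_KV(z)^p\,dz .$$
If the left side is finite, then the subspace $\{V<\infty\}$ has positive measure and so is all of $\rn$. By the Riesz Representation Theorem, each distributional partial derivative of $f$ then belongs to $L^p(\rn)$ if $p>1$ and is a finite measure if $p=1$. This proves the first assertion.

Let $p=1$ and $f\in BV(\rn)$. Then $V(z)$ is the total variation of the measure $z\cdot Df$, that is,
$$V(z)=\int_\rn\abs{\sigma_f\cdot z}\,d\abs{Df} .$$
The standard mollifications $f_\varepsilon$ of $f$ belong to $W^{1,1}(\rn)$, and convolution with a probability density does not increase total variation. So Lemma \ref{quot} gives $\abs{\Delta_{tz}f_\varepsilon/t}_1\le\abs{\nabla f_\varepsilon\cdot z}_1\le V(z)$. Letting $\varepsilon\to0$, we get $\abs{\Delta_{tz}f/t}_1\le V(z)$. In view of \eqref{lsc}, both conclusions of Lemma \ref{quot} hold for $f$ with $V(z)$ in place of $\abs{\nabla f\cdot z}_1$. Since $V$ is bounded on $K$, the argument of Section \ref{sec:main} applies and shows that the limit is
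$$(n+1)\int_KV(z)\,dz=2\int_\rn\norm{\sigma_f}_{\omd K}\,d\abs{Df},$$
as claimed.

\section{Proof of Theorem \ref{zero}}

This time, choose $\beta=-(n+sp)/(sp)$ in \eqref{sub}. Then $1+\beta=-n/(sp)$ and $\norm{h}_K^{n+sp}=t^n$. Moreover, $\norm{h}_K>1$ precisely when $0<\norm{z}_K<1$. Hence
\begin{equation}\label{key0}
s\,\norm{f}^p_{W^{s,p},K}
=s\int_K\frac{\abs{\Delta_hf}_p^p}{\norm{h}_K^{n+sp}}\,dh+\frac np\int_K\abs{\Delta_{tz}f}_p^p\,dz .
\end{equation}
For $s\le s_0$, the first term on the right is at most $s\,\norm{f}^p_{W^{s_0,p},K}$, so it tends to $0$ as $s\to0^+$.

For the second term, recall that $\abs{\Delta_hf}_p^p\to2\,\abs{f}_p^p$ as $\norm{h}_K\to\infty$. If $f$ has compact support, this holds because $f$ and $f(\cdot+h)$ eventually have disjoint supports. The general case follows by approximation, since $\Delta_h$ has norm at most $2$ on $L^p(\rn)$. As $s\to0^+$, we have $t\to\infty$ for $0<\norm{z}_K<1$. Thus the last integrand in \eqref{key0} tends to $2\,\abs{f}_p^p$ almost everywhere on $K$, and it is bounded by $2^p\abs{f}_p^p$. By the Dominated Convergence Theorem, the right side of \eqref{key0} tends to $\frac{2n}{p}\,\abs{K}\,\abs{f}_p^p$, which proves Theorem \ref{zero}.

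\end{document}
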